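\documentclass[11pt]{amsart}
\usepackage{amssymb,array,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\LP}{\operatorname{SubtourLP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{A short proof of the $89/64$ bound for graphic TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gupta, Sohrabi, and Tun\c{c}el that
every connected graph has a tour, computable in polynomial time, of length at
most $\frac{89}{64}$ times the value of the subtour relaxation. We keep their
$b$-matching framework and make two changes: (i) we take the LP solution on the
metric closure, where every vertex has degree exactly two, and (ii) we double
the connector edges of their auxiliary graph in the analysis. The bound then
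follows, for all instances at once, by checking the Blossom inequalities for
one explicit vector.
\end{abstract}

\maketitle

\section{Introduction}

The approximation ratio $7/5$ of Seb\H{o} and Vygen~\cite{SV14} for the graphic
traveling salesperson problem (graphic TSP) stood from 2012 until Gupta,
Sohrabi, and Tun\c{c}el~\cite{GST26} lowered it to $89/64$. We give a short
proof of their theorem. An instance of the problem is a connected simple graph
$G=(V,E)$ on $n$ vertices. A \emph{tour} is a multiset of edges of $G$ that
connects $V$ and has even degree at every vertex, and the task is to minimize
its size, or \emph{length}. The standard lower bound is the subtour relaxation
\[
 \LP(G):=\min\bigl\{x(E): x\in\mathbb R_+^E,\ \
 x(\delta_G(U))\ge2\text{ for all }\varnothing\ne U\subsetneq V\bigr\},
\]
where $\delta_G(U)$ is the cut defined by $U$ and $x(F):=\sum_{e\in F}x_e$.

For general metrics, the algorithm of Christofides~\cite{Chr76} and
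Serdyukov~\cite{Ser78} has ratio $3/2$, also relative to the subtour
relaxation~\cite{Wol80}. Karlin, Klein, and Oveis Gharan~\cite{KKO21} lowered
the ratio by a very small constant. In the graphic case, $3/2$ had been beaten
earlier by Oveis Gharan, Saberi, and Singh~\cite{OSS11}. M\"omke and
Svensson~\cite{MS16} reached $1.461$ with a parity correction that may delete
edges. They also introduced the greedy depth-first search (DFS) on a sparse LP
solution that is used below. Mucha~\cite{Muc14} sharpened their analysis to
$13/9$, and the bound $7/5$ combines their method with ear decompositions. The
conjectured ratio $4/3$ is known, for example, for subcubic
graphs~\cite{MS16}, and for graphs of maximum degree four with
$\LP(G)=n$~\cite{New20}.

Gupta, Sohrabi, and Tun\c{c}el group the edges into stars along a DFS tree,
correct parities by a $b$-matching in an auxiliary graph, and bound its cost
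with a fractional certificate. We keep this plan and their auxiliary graph. The
budget~\eqref{eq:budget} for a star is also theirs, and our values on the star
edges are the complements of those in their certificate for
$\LP(G)=n$~\cite[Section~6]{GST26}. Our contribution is a direct proof that
these values suffice on every instance. It rests on two changes.
\begin{enumerate}
\item We solve the subtour LP on the metric closure and leave its edges of
length at least two outside the stars. The case $\LP(G)>n$ then needs no
separate analysis.
\item In the analysis, we double each connector of the auxiliary graph. Both
copies receive explicit values that depend only on their own star.
\end{enumerate}
Table~\ref{tab:compare} lists the steps that these changes remove. We use no
result of~\cite{GST26} without proof. The only results we quote are the
classical Theorems~\ref{thm:lp} and~\ref{thm:EJ}, which that paper also quotes.

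\begin{table}[t]
\small
\renewcommand{\arraystretch}{1.2}
\caption{The two proofs of the $89/64$ bound.}\label{tab:compare}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.21\textwidth}
>{\raggedright\arraybackslash}p{.43\textwidth}
>{\raggedright\arraybackslash}p{.29\textwidth}@{}}
\toprule
Step & \cite[Appendix I]{GST26} & This paper\\
\midrule
LP solution & reduced to blocks, then modified to have $x\le1$
 & used as computed\\
Certificate & convex combination of two points, with connector estimates for each
 & one explicit vector\\
Connector values & defined by minimum cuts, verified by exchanging cuts
 & given by a formula\\
Cost of a star & cases by number of children and by parent star
 & no such cases\\
Degrees above two & correction terms, charged to vertices & do not occur\\
\bottomrule
\end{tabular}
\end{table}

\section{An Overview of Our Techniques}

Write $L:=\LP(G)$. If $n\le2$, there is an obvious tour of length $L$, so we
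assume $n\ge3$.

\begin{theorem}[{cf.\ \cite[Theorem~2.2]{GST26}}]\label{thm:main}
For every connected simple graph $G$ on $n\ge3$ vertices, one can compute in
deterministic polynomial time a tour of length at most
\[
 \frac{89}{64}\,n+\frac98\,(L-n)\ \le\ \frac{89}{64}\,L .
\]
\end{theorem}

\subsection{Even sets and stars}
Call an edge set \emph{even} if it has even degree at every vertex. A DFS tree
partitions the edges of a graph into $n-1$ stars, and any edge set that meets
every star is connected. An even set therefore becomes a tour at a price of two
for each star that it misses. One $b$-matching computation finds the best even
set. To bound its cost, it is enough to exhibit a random even set that, for
each star $S$, is likely to meet $S$ in an odd number of edges and uses few
edges of $S$ on average.

\subsection{Doubled connectors}
The auxiliary graph detaches each star from its center and joins the two by a
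\emph{connector}, which records the parity of the star. We want different
probabilities on different connectors. Unequal connector values are awkward,
however, because one must then control cuts that contain several of them. We
give every connector the value $3/4$, the largest value of any edge, and add a
parallel copy with a small value $g_S$. Cuts that separate several stars from
their centers become easy, and $S$ is still odd with probability at least
$3/4-g_S$.

\subsection{Outline}
Section~\ref{sec:stars} constructs the stars, Section~\ref{sec:alg} gives the
algorithm, and Section~\ref{sec:cert} constructs the random even set and proves
Theorem~\ref{thm:main}.

\section{Stars from a DFS tree}\label{sec:stars}

For a pair $e$ of vertices, let $d_e$ be their distance in $G$.

\begin{theorem}[\cite{GB93,GLS81,CFN85,BP91}]\label{thm:lp}
On the complete graph with vertex set $V$, the linear program
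\[
 \min\Bigl\{\sum_e d_ex_e:\ x\ge0,\quad x(\delta(v))=2\ \ (v\in V),\quad
 x(\delta(U))\ge2\ \ (\varnothing\ne U\subsetneq V)\Bigr\}
\]
has optimal value $L$. An optimal extreme point can be computed in polynomial
time, and every extreme point has at most $2n-3$ nonzero coordinates.
\end{theorem}

Fix an optimal extreme point $x$. The constraint for $U=\{u,v\}$ gives
$x_{uv}\le1$. Let $E_2$ be the set of support edges with $d_e\ge2$. The other
support edges belong to $G$. Add to them as few edges of $G$ as possible to
connect $V$, and call the resulting set $E_1$. The support of $x$ is connected,
so at most $|E_2|$ edges are added. Thus
\begin{equation}\label{eq:counts}
 |E_1|\le2n-3,\qquad x(E_1)+x(E_2)=n,\qquad
 \sum_{e\in E_2}(d_e-1)x_e=L-n .
\end{equation}

Run DFS on $(V,E_1)$ from any root $r$, always moving to an unvisited neighbor
along an edge of largest $x$-value. Let $T$ be the resulting tree and $T_v$ its
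subtree rooted at $v$. For each tree edge $uv$, with parent $u$, the edges of
$E_1$ between $u$ and $T_v$ form a \emph{star} $S$ with \emph{center} $u$. Its
only tree edge is $e_S:=uv$, and we allow $S=\{e_S\}$. Let $\cS$ be the family
of these $n-1$ stars.

To treat the root like the other vertices, add a parallel copy $e_0$ of a tree
edge at $r$, with $d_{e_0}=1$ and $x_{e_0}=0$, and call it the parent edge of
$r$. The edges of $N:=E_2\cup\{e_0\}$ belong to no star. From now on we work in
the multigraph $K:=(V,E_1\cup N)$, which contains the support of $x$.

\begin{lemma}\label{lem:stars}
\leavevmode
\begin{enumerate}
\item[(a)] The stars partition $E_1$, and $\sum_{S\in\cS}(|S|-1)\le n-2$.
\item[(b)] Every star satisfies $x(S)\le2$ and $x(S-e_S)\le2-2/|S|$.
\item[(c)] An even set $F\subseteq E(K)$ that misses $\mu$ stars yields a tour
of $G$ of length $d(F)+2\mu$.
\end{enumerate}
\end{lemma}

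\begin{proof}
(a) Each edge of $E_1$ joins a vertex to one of its descendants, so it lies in
exactly one star. The bound follows from~\eqref{eq:counts}.

(b) The center $u$ has $x$-degree two, so $x(S)\le2$. When the search chose
$e_S=uv$, all of $T_v$ was unvisited. Hence $e_S$ has the largest value in $S$,
and $x(S-e_S)\le(1-1/|S|)\,x(S)$.

(c) Add two copies of $e_S$ for each missed star $S$. Degrees remain even, and
every vertex now has an edge to the subtree of each of its children. By
induction from the leaves, each set $V(T_v)$ induces a connected subgraph.
Finally, replace every edge by a shortest path in $G$.
\end{proof}

\section{Graphic TSP using one $b$-factor}\label{sec:alg}

\subsection{Even sets and $b$-factors}
The \emph{Blossom inequalities} for a vector $y$ on the edges of a multigraph
are
\begin{equation}\label{eq:blossom}
 \sum_{e\in D}(1-y_e)+y(C\setminus D)\ge1
 \qquad\text{for every cut $C$ and every $D\subseteq C$ with $|D|$ odd.}
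\end{equation}
An even set meets $C$ in an even number of edges, so it differs from $D$
somewhere on $C$. Hence the marginals of any random even set
satisfy~\eqref{eq:blossom}. A \emph{$b$-factor} is an edge set in which every
vertex has degree $b$, where loops count twice.

\begin{theorem}[{Edmonds--Johnson \cite{EJ70}; see \cite[Chapter~33]{Sch03}}]
\label{thm:EJ}
Let $b$ be an even positive integer. In any multigraph, with loops allowed, the
convex hull of the incidence vectors of $b$-factors consists of the vectors $y$
with $0\le y\le1$ that have degree $b$ at every vertex and
satisfy~\eqref{eq:blossom}. A minimum-cost $b$-factor can be found in
polynomial time.
\end{theorem}

We apply this theorem through the usual device of slack loops. Given a loopless
multigraph $\Gamma$ with $m\ge1$ edges, form $\Gamma^+$ by adding $m$ loops at
each vertex $v$, and mark one of them as $\ell_v$. Removing the loops from a
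$2m$-factor of $\Gamma^+$ leaves an even set of $\Gamma$.

\begin{lemma}\label{lem:loops}
If $y\in[0,1]^{E(\Gamma)}$ satisfies~\eqref{eq:blossom}, then it extends to a
convex combination of $2m$-factors of $\Gamma^+$ with
$y_{\ell_v}=\max\{0,1-y(\delta_\Gamma(v))/2\}$ for all $v$. In particular, $y$
is the vector of marginals of a random even set of $\Gamma$.
\end{lemma}

\begin{proof}
Divide the value $m-\max\{1,y(\delta_\Gamma(v))/2\}\in[0,m-1]$ equally among
the $m-1$ unmarked loops at $v$. Then every degree is $2m$. Loops lie in no
cut, so Theorem~\ref{thm:EJ} applies.
\end{proof}

\subsection{The algorithm}
Build the auxiliary graph $H$ from $K$ as follows. For each star $S$ with
center $u$, create a vertex $z_S$, move the end $u$ of every edge of $S$ to
$z_S$, and add the \emph{connector} $c_S=uz_S$. The edges of $K$ keep their
names. Contracting the connectors recovers $K$, so an even set of $H$ restricts
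to an even set of $K$. Conversely, an even set $F$ of $K$ extends to an even
set of $H$ by adding $c_S$ exactly when $|F\cap S|$ is odd.

Put $m:=|E(H)|$. The algorithm has three steps, each taking polynomial time.
\begin{enumerate}
\item Compute $x$, $T$, $\cS$, and $H$.
\item Find a minimum-cost $2m$-factor $M$ of $H^+$, where each $e\in E(K)$
costs $d_e$, each marked loop $\ell_{z_S}$ costs $2$, and all other edges cost
$0$.
\item Return the tour obtained from $M\cap E(K)$ by Lemma~\ref{lem:stars}(c).
\end{enumerate}

\begin{proposition}\label{prop:round}
For every random even set $F$ of $K$, the returned tour has length at most
\[
 n-1+\Ex\,d(F\cap N)+\sum_{S\in\cS}
 \max\bigl\{\Pr[\,|F\cap S|\text{ is even}\,],\ \Ex|F\cap S|-1\bigr\}.
\]
\end{proposition}

\begin{proof}
If $M$ misses $S$, then $c_S\notin M$ by parity, so $M$ contains all loops at
$z_S$ and pays $2$ there. The length of the tour is therefore at most the cost
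of $M$.

Extend $F$ to a random even set of $H$, and let $p$ be its vector of marginals.
Lemma~\ref{lem:loops} extends $p$ to a convex combination of $2m$-factors,
which costs at least as much as $M$. In this combination, $N$ costs
$\Ex\,d(F\cap N)$, and a star $S$ together with its marked loop costs
\[
 p(S)+\max\{0,\,2-p(S)-p_{c_S}\}=1+\max\{1-p_{c_S},\,p(S)-1\}.
\]
Here $1-p_{c_S}$ is the probability that $|F\cap S|$ is even. Sum over the
$n-1$ stars.
\end{proof}

\section{Construction of the certificate}\label{sec:cert}

\subsection{The edge values}
We will bound the maximum for $S$ in Proposition~\ref{prop:round} by
\begin{equation}\label{eq:budget}
 \beta_S:=\frac14+\frac{x(S)}8+\frac{|S|-1}{64}.
\end{equation}
Define $y$ on $E(K)$, and a number $g_S$ for each star, by
\[
 y_e:=\begin{cases}
 \min\bigl\{\frac34-\frac18x_e,\ 1+\beta_S-\frac58x(S-e)\bigr\},&e=e_S,\\[3pt]
 \frac34,&e=e_0,\\[3pt]
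 \frac58x_e,&\text{otherwise},
 \end{cases}
 \qquad
 g_S:=\begin{cases}
 \frac18x(S),&|S|=1,\\[3pt]
 \frac18x(S)+\frac1{64},&|S|\ge2.
 \end{cases}
\]
These definitions give at once
\begin{equation}\label{eq:within}
 y(S)-1\le\beta_S\qquad\text{and}\qquad\tfrac14+g_S\le\beta_S .
\end{equation}
For a star $S$ with center $u$, write $\bar S:=\delta_K(u)\setminus S$, so that
$x(\bar S)=2-x(S)$.

\begin{lemma}\label{lem:values}
\leavevmode
\begin{enumerate}
\item[(a)] Every edge $e$ of $K$ satisfies
$\frac58x_e\le y_e\le\frac34-\frac18x_e$.
\item[(b)] For every star $S$, both $y(S)$ and $y(\bar S)$ are at least
$\frac34-g_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) together with the bound
\begin{equation}\label{eq:parent}
 y_e\ge\tfrac{31}{64}+\tfrac18x_e\qquad\text{for }e\in E(T)\cup\{e_0\}.
\end{equation}
Since $x_e\le1$, both are immediate unless $e=e_S$ and the minimum is attained
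by its second term. In that case, with $a:=x(S-e)$ and $k:=|S|$,
\[
 y_e=\frac54+\frac{x_e}8-\frac a2+\frac{k-1}{64}.
\]
Lemma~\ref{lem:stars}(b) gives $a\le2-x_e$ and $a\le2-2/k$. The first bound
yields $y_e\ge\frac58x_e$. The second yields~\eqref{eq:parent}, because
$\frac1k+\frac k{64}\ge\frac14$.

For (b), either $y_{e_S}=\frac34-\frac18x_{e_S}$ or $y(S)=1+\beta_S$, and each
implies $y(S)\ge\frac34-g_S$. If $|S|=1$, then $x(S)\le1$, so
$y(\bar S)\ge\frac58(2-x(S))\ge\frac34-\frac18x(S)$. If $|S|\ge2$, apply
\eqref{eq:parent} to the parent edge of the center and (a) to the other edges
of $\bar S$. This gives
$y(\bar S)\ge\frac{31}{64}+\frac18(2-x(S))=\frac34-g_S$.
\end{proof}

\subsection{The Blossom inequalities}
Form $H'$ from $H$ by adding a parallel copy $c'_S$ of each connector. Extend
$y$ and $x$ to $H'$ by
\[
 y_{c_S}:=\tfrac34,\qquad y_{c'_S}:=g_S,\qquad
 x_{c_S}:=0,\qquad x_{c'_S}:=x(S).
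\]
Since $x(S)\le2$, we have $g_S<\frac12$. With Lemma~\ref{lem:values}(a), this
shows that
\begin{equation}\label{eq:box}
 \tfrac18x_e\le y_e\le\tfrac34-\tfrac18x_e\qquad\text{for every }e\in E(H').
\end{equation}

\begin{lemma}\label{lem:feasible}
The vector $y$ satisfies the Blossom inequalities of $H'$.
\end{lemma}

\begin{proof}
Let $C$ be a cut of $H'$ and let $D\subseteq C$ have odd size. If one side of
the cut contains no vertex of $V$, then $C$ is a disjoint union of cuts
$\delta_{H'}(z_S)$. One of these meets $D$ in an odd set, and its inequality
implies the one for $C$. So we may assume that both sides meet $V$ or that
$C=\delta_{H'}(z_S)$.

\smallskip\noindent\textbf{Case 1: $|D|\ge3$.}
Suppose both sides meet $V$. Moving a vertex $z_S$ to the side of its center
does not increase $x(C)$, because $x_{c'_S}=x(S)$. After all such moves we have
a nontrivial cut of $K$, so $x(C)\ge2$. By~\eqref{eq:box}, the left side
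of~\eqref{eq:blossom} is at least $\frac14|D|+\frac18x(C)\ge1$.

Suppose $C=\delta_{H'}(z_S)=S\cup\{c_S,c'_S\}$. If $c'_S\in D$, it contributes
more than $\frac12$. Otherwise $D$ contains an edge $e\in S-e_S$, and $e$ and
$c'_S$ together contribute at least $1-\frac58x_e+\frac18x_e\ge\frac12$. Either
way, two further edges of $D$ contribute at least $\frac14$ each.

\smallskip\noindent\textbf{Case 2: $D=\{f\}$.}
We must show that $y(C-f)\ge y_f$. This is clear if $C-f$ contains some $c_S$,
since $y_f\le\frac34$. If $C$ contains no $c_S$, then it is a cut of $K$, and
Lemma~\ref{lem:values}(a) gives
\[
 y(C-f)\ge\tfrac58(2-x_f)\ge\tfrac34-\tfrac18x_f\ge y_f .
\]
In the remaining situation, $f=c_S$ and no other star is separated from its
center. Put $C':=C\setminus\{c_S,c'_S\}$; we need $y(C')\ge\frac34-g_S$. Let
$u$ be the center of $S$. Split $V-u$ into the set $A$ on the side of $u$ and
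the set $B$ on the side of $z_S$. Only the edges of $S$ have had an end moved
across the cut, so
\[
 C'=\delta_K(B)\mathbin\triangle S=\delta_K(A)\mathbin\triangle\bar S .
\]
If $A$ or $B$ is empty, Lemma~\ref{lem:values}(b) applies. Otherwise, as
in~\cite[Appendix~I]{GST26}, the cut constraints for $B$ and $A$ give
$x(C')\ge2-x(S)$ and $x(C')\ge2-x(\bar S)=x(S)$. Hence
\[
 y(C')\ge\tfrac58x(C')\ge\tfrac38\bigl(2-x(S)\bigr)+\tfrac28x(S)
 =\tfrac34-\tfrac18x(S)\ge\tfrac34-g_S. \qedhere
\]
\end{proof}

\subsection{The resulting tour bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:feasible} and~\ref{lem:loops}, there is a random even set
$F'$ of $H'$ with marginals $y$. Contracting the connectors shows that
$F:=F'\cap E(K)$ is even in $K$. By parity at $z_S$, the number $|F\cap S|$ is
odd whenever $F'$ contains $c_S$ but not $c'_S$. This happens with probability
at least $\frac34-g_S$. By~\eqref{eq:within}, the maximum for $S$ in
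Proposition~\ref{prop:round} is therefore at most $\beta_S$.
Lemma~\ref{lem:stars}(a) and~\eqref{eq:counts} give
\[
 \sum_{S\in\cS}\beta_S\le\frac{n-1}4+\frac{n-x(E_2)}8+\frac{n-2}{64}.
\]
So the returned tour has length at most
\[
 n-1+\frac34+\frac58\sum_{e\in E_2}d_ex_e+\sum_{S\in\cS}\beta_S
 \ \le\ \frac{89}{64}\,n+\sum_{e\in E_2}\frac{5d_e-1}8\,x_e
 \ \le\ \frac{89}{64}\,n+\frac98(L-n).
\]
The last step uses~\eqref{eq:counts} and $5d_e-1\le9(d_e-1)$ for $d_e\ge2$.
Since $L\ge n$ and $\frac98<\frac{89}{64}$, the length is at most
$\frac{89}{64}L$.
\end{proof}

\section{Discussion}

The constant can be read off from~\eqref{eq:budget}. A star costs at most
$1+\beta_S$, and on average it has $x$-value about one and at most one edge
outside the tree. This gives $1+\frac14+\frac18+\frac1{64}=\frac{89}{64}$. The
greedy rule is needed only for~\eqref{eq:parent}, and the sparsity of $x$ only
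for summing the budgets.

We have not improved the ratio. Gupta, Sohrabi, and Tun\c{c}el also prove
bounds for several classes of highly connected graphs, and they report a
Lean-verified refinement with ratio about $1.38575$ for general graphs. These
results are not covered here. It would be interesting to know whether doubled
connectors give a short proof of that refinement as well.

\end{document}
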